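\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\BB}{\mathscr B}
\newcommand{\Ms}{\mathcal M_\sigma}
\newcommand{\Mse}{\mathcal M^e_\sigma}
\newcommand{\Sa}{\mathcal S}
\newcommand{\Val}{\mathcal V}
\newcommand{\dbar}{\bar d}
\newcommand{\dbarm}{\bar d_{\mathcal M}}
\newcommand{\Hdbar}{\bar d^H}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\supp}{supp}

\title[Entropy density of arbitrary $\BB$-free shifts]{On entropy density and measures of maximal entropy of arbitrary $\BB$-free shifts}
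\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konieczny, Kupsa and Kwietniak proved entropy density for $\dbar$-limits of transitive sofic shifts, and deduced it for hereditary closures of $\BB$-free shifts. We settle the problem for the $\BB$-free shift itself, with no assumption on $\BB$. We describe its ergodic measures and their weak$^*$ closure, compute its topological entropy, and show that every measure in that closure is a limit of ergodic measures of the same entropy. We give an arithmetic condition which is equivalent to density of ergodic measures, to entropy density, and to being a $\dbar$-limit of transitive sofic shifts. This condition can fail, even for minimal $\BB$-free shifts. In fact, the simplices of measures of maximal entropy of $\BB$-free shifts are exactly the metrizable Bauer simplices.
\end{abstract}
\maketitle

We study invariant measures of shift spaces generated by sets of multiples. Given $\BB\subseteq\N$, let $\eta_\BB$ be the indicator of the integers divisible by no element of $\BB$. Its orbit closure $X_\BB$ is the \emph{$\BB$-free shift}. Lowering symbols of points of $X_\BB$ in all possible ways gives the \emph{hereditary closure} $\tilde X_\BB$. We ask when ergodic measures are \emph{entropy-dense} for $X_\BB$, that is, when every invariant measure $\mu$ is a weak$^*$ limit of ergodic measures $\mu_n$ with $h(\mu_n)\to h(\mu)$.

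The hereditary closure is well understood. Ku{\l}aga-Przymus, Lema\'nczyk and Weiss \cite{KLW,KLW2} and Dymek, Kasjan, Ku{\l}aga-Przymus and Lema\'nczyk \cite{DKKL} described its invariant measures, and proved density of ergodic measures and uniqueness of the measure of maximal entropy. Konieczny, Kupsa and Kwietniak \cite{KKK} showed that entropy density passes from transitive sofic shifts to their limits in the Hausdorff pseudometric $\Hdbar$ and in some weaker senses. They obtained entropy density for every $\tilde X_\BB$, and for $X_\BB$ when $\BB$ contains an infinite pairwise coprime set.

Less is known about $X_\BB$ in general. It has a unique minimal subset, generated by a Toeplitz sequence $\eta^*$ \cite{DKKL}. Dymek, Ku{\l}aga-Przymus and Sell \cite{DKS} extended the above results to $X_\BB$ under the central assumption that $\eta^*$ is regular, confirming a conjecture of Keller \cite{Keller}; see also \cite{KLR}. As far as we know, theirs is the most general result on entropy density of $X_\BB$. In the irregular case, Keller \cite{Keller2} constructed both uniquely ergodic examples and examples of positive entropy.

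Here we treat all sets $\BB$. We define, in terms of divisibility, a family of \emph{erasable} sets of profinite integers. Each erasable set $A$ gives a convex set $\Sa_A$ of measures, obtained by allowing arbitrary symbols at the positions marked by $A$. Our first main result (Theorem \ref{thm:structure}) says that the closure of the ergodic measures of $X_\BB$ is the union of the sets $\Sa_A$, and that ergodic measures are always entropy-dense \emph{in this closure}, even with exactly prescribed entropy. It yields a formula for the topological entropy and a description of all measures of maximal entropy. The second result (Theorem \ref{thm:criterion}) says that $X_\BB$ has entropy density if and only if the union of any two erasable sets is erasable, and that the sufficient condition from \cite{KKK} is also necessary for $\BB$-free shifts. This recovers the regular case. It also applies whenever $\sum_{p\mid b}1/p$ is bounded for $b\in\BB$, which includes irregular examples.

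One would hope for entropy density and a unique measure of maximal entropy for every $\BB$. Our third result (Theorem \ref{thm:realisation}) shows that both statements are false.\footnote{The introduction of \cite{Cellarosi} quotes \cite{DKS} as giving uniqueness for every $\BB$. For $X_\BB$, as opposed to $\tilde X_\BB$, that result carries a hypothesis on $\eta^*$; see the summary in \cite[\S1]{KLR}.} Every nonempty compact metrizable space is homeomorphic to the set of ergodic measures of maximal entropy of some minimal $\BB$-free shift. As soon as this space has two points, ergodic measures are not even dense.

Section \ref{sec:def} fixes notation, and Section \ref{sec:sandwich} studies the sets $\Sa_A$ by sofic approximation. The three main results are proved in Sections \ref{sec:erasable}, \ref{sec:criterion} and \ref{sec:examples}, respectively.

\section{Definitions}\label{sec:def}

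\subsection{Shift spaces and invariant measures}
Let $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\Omega=\{0,1\}^{\N_0}$, with the shift $\sigma$ and the coordinatewise order. We write $[w]$ for the cylinder of a word $w$. For a shift space $X\subseteq\Omega$, the sets of invariant and of ergodic probability measures are $\Ms(X)$ and $\Mse(X)$. They carry the weak$^*$ topology, in which $\Mse(X)$ is a $G_\delta$ set and the entropy $h$ is affine and upper semicontinuous. We often use that invariant (ergodic) measures lift to invariant (ergodic) measures through continuous factor maps of compact systems.

\subsection{The $\dbar$ distances}
For $x,y\in\Omega$, let $\dbar(x,y)$ be the upper density of $\{n:x_n\ne y_n\}$, and let $\Hdbar$ be the induced Hausdorff pseudometric on nonempty subsets of $\Omega$. For invariant measures, $\dbarm(\mu,\nu)$ is the least probability of $x_0\neq y_0$ under a joining of $\mu$ and $\nu$. We have $|\mu[w]-\nu[w]|\le|w|\,\dbarm(\mu,\nu)$, and $h$ is uniformly continuous with respect to $\dbarm$ \cite{Rudolph}.

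In a transitive sofic shift, measures on periodic orbits are dense \cite{GK} and ergodic measures are entropy-dense (\cite{EKW,PS}, see \cite[\S4]{KKK}). We also need the following criterion.

\begin{thm}[{\cite[\S4]{KKK}}]\label{thm:KKK}
If $X$ is a shift space and $\Hdbar(Y_k,X)\to0$ for some transitive sofic shifts $Y_k$, then ergodic measures are entropy-dense for $X$.
\end{thm}

\subsection{Profinite integers}
The letter $p$ denotes a prime. Let $\Zh=\prod_p\Z_p$, with Haar probability measure $m$. We write $c\mid t$ for $t\in c\Zh$, and $A\sqsubseteq A'$ for $m(A\setminus A')=0$. The valuations $v_p$ are independent under $m$, with $m(v_p=a)=(1-1/p)p^{-a}$ for $a\in\N_0$. They generate the $\sigma$-algebra $\Val$ of Borel sets invariant under multiplication by units. Put
\[
C_N(t)=\{s\in\Zh: v_p(s)=v_p(t)\text{ for all }p\le N\}.
\]
Almost every $t$ has all valuations finite, and then $C_N(t)$ is clopen. By the martingale theorem, the average over $C_N(t)$ of a bounded $\Val$-measurable function $f$ tends to $f(t)$ almost everywhere.

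On $\Zh\times\Omega$ we consider the map $\tau(t,x)=(t+1,\sigma x)$ and the projection $\pi(t,x)=x$. Every $\tau$-invariant measure has first marginal $m$.

\subsection{$\BB$-free shifts}
As in \cite{KKL}, we describe $X_\BB$ by its \emph{window}
\[
W=\{t\in\Zh: b\nmid t\text{ for all }b\in\BB\}.
\]
This set is closed, belongs to $\Val$, and is stable under lowering valuations. Define $\phi\colon\Zh\to\Omega$ by $\phi(t)_n=1_W(t+n)$, so that $\eta_\BB=\phi(0)$. The \emph{Mirsky measure} is $\nu_\BB=\phi_*m$. By the Davenport--Erd\H{o}s theorem, $\eta_\BB$ is quasi-generic for $\nu_\BB$ \cite[Proposition E]{DKKL}. Let $Z_\BB\subseteq\Zh\times\Omega$ be the closure of the graph of $\phi$. It is $\tau$-invariant, and
\begin{equation}\label{eq:between}
\supp\nu_\BB\subseteq X_\BB\subseteq\pi(Z_\BB).
\end{equation}
Since $W$ is closed, $x\le\phi(t)$ for all $(t,x)\in Z_\BB$.

If every $\BB$-free integer lies in $\inn W$, then $\eta_\BB$ is a Toeplitz sequence, that is, each of its entries repeats along an arithmetic progression. In that case $X_\BB$ is minimal.

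Our general results use nothing about $X_\BB$ except \eqref{eq:between}. They therefore also describe the invariant measures of the two-sided $\BB$-free shift, whose restriction to $\N_0$ satisfies \eqref{eq:between}.

\section{Sandwiches and their sofic approximations}\label{sec:sandwich}

The measures considered in this section are of the kind studied in \cite{Keller,DKS,KLR}, from where we borrow the word `sandwich'. For a pair $V=(V_0,V_1)$ of Borel sets $V_0\subseteq V_1\subseteq\Zh$, define $\Phi_V\colon\Zh\times\Omega\to\Omega$ by
\[
\Phi_V(t,y)_n=\begin{cases}1,&t+n\in V_0,\\ y_n,&t+n\in V_1\setminus V_0,\\ 0,&t+n\notin V_1.\end{cases}
\]
Let $\Sa(V)$ be the set of images under $\Phi_V$ of $\tau$-invariant measures. Equivalently, $\Sa(V)$ consists of the measures $\pi_*\lambda$, where $\lambda$ is $\tau$-invariant and $x=\Phi_V(t,x)$ holds $\lambda$-almost surely. Let $\kappa_V=(\Phi_V)_*(m\times\beta)$, where $\beta$ is the symmetric Bernoulli measure. Since $m\times\beta$ is ergodic, so is $\kappa_V$.

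Given $\eps>0$, there is a pair $V'$ of clopen sets $V'_0\subseteq V'_1$ such that the set
\begin{equation}\label{eq:approx}
\Delta=(V_0\triangle V_0')\cup(V_1\triangle V_1')\quad\text{satisfies}\quad m(\Delta)<\eps.
\end{equation}
Both $V_0'$ and $V_1'$ are unions of residue classes modulo some $q$. Hence $\Phi_{V'}$ is continuous, and its image $Y_{V'}$ is a transitive sofic shift: it is presented by a cycle of $q$ vertices, with one or two edges from each vertex to the next. The sequences $\Phi_V(t,y)$ and $\Phi_{V'}(t,y)$ can differ at $n$ only if $t+n\in\Delta$. Thus every $\tau$-invariant $\lambda$ satisfies
\begin{equation}\label{eq:dbar}
\dbarm\big((\Phi_V)_*\lambda,(\Phi_{V'})_*\lambda\big)\le m(\Delta)<\eps.
\end{equation}

Part (ii) below is the usual entropy computation for such measures (cf.\ \cite{KLW,KLR}). Part (iii) combines the transfer argument of \cite{KKK} with a Baire category argument as in Sun \cite{Sun}.

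\begin{prop}\label{prop:sandwich}
Let $V$ be as above and $\mu\in\Sa(V)$.
\begin{enumerate}[(i)]
\item The set $\Sa(V)$ is compact and convex. If $\mu=(\mu_1+\mu_2)/2$ with $\mu_1,\mu_2$ ergodic, then $\mu_1,\mu_2\in\Sa(V)$.
\item We have $h(\mu)\le m(V_1\setminus V_0)\log2$, with equality if and only if $\mu=\kappa_V$.
\item If $0\le\theta\le h(\mu)$, then $\mu$ is a limit of ergodic measures in $\Sa(V)$ of entropy $\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{eq:dbar}, the affine map $\lambda\mapsto(\Phi_V)_*\lambda$ is a uniform limit of continuous maps. So its image is compact and convex. If $\mu=(\Phi_V)_*\lambda$, the ergodic decomposition of $\lambda$ represents $\mu$ as an average of ergodic members of $\Sa(V)$. The second claim follows from uniqueness of the ergodic decomposition.

(ii) Write $\mu=\pi_*\lambda$ with $x=\Phi_V(t,x)$ almost surely. The rotation of $\Zh$ has zero entropy, so
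\[
h(\mu)=\inf_n\tfrac1nH_\lambda(x_{[0,n)}\mid t).
\]
Given $t$, the word $x_{[0,n)}$ takes at most $2^{j(t)}$ values, where $j(t)$ counts those $0\le i<n$ with $t+i\in V_1\setminus V_0$. Hence each term in the infimum is at most $m(V_1\setminus V_0)\log 2$. All terms attain this bound exactly when all these conditional distributions are uniform. This gives $\mu=\kappa_V$, and conversely $\kappa_V$ attains the bound.

(iii) Let $\mu=(\Phi_V)_*\lambda$, take $V'$ as in \eqref{eq:approx}, and put $\mu'=(\Phi_{V'})_*\lambda$. Any $\nu'\in\Mse(Y_{V'})$ equals $(\Phi_{V'})_*\lambda'$ for an ergodic $\lambda'$. Then $\nu=(\Phi_V)_*\lambda'$ is an ergodic member of $\Sa(V)$, and $\dbarm(\mu,\mu')<\eps$, $\dbarm(\nu,\nu')<\eps$. We can take $\nu'$ close to $\mu'$ and either of almost the same entropy or periodic. Letting $\eps\to0$, we see that every $\mu\in\Sa(V)$ is a limit of ergodic members of $\Sa(V)$ with entropies tending to $h(\mu)$, and also of members with entropies tending to $0$.

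If $\theta=h(\kappa_V)$, then $\mu=\kappa_V$ and we are done. Otherwise, let $\mathcal C$ be the closure of $\{\nu\in\Sa(V):h(\nu)>\theta\}$. It contains $\mu$, as one sees by moving $\mu$ slightly towards $\kappa_V$. Also $h\ge\theta$ on $\mathcal C$ by upper semicontinuity. By the previous paragraph, ergodic measures form a dense $G_\delta$ subset of $\mathcal C$. Each set $\{h<\theta+1/n\}$ is open in $\mathcal C$. It is also dense: a measure of entropy at least $\theta+1/n$ can be joined by a short segment in $\Sa(V)$ to a measure of entropy less than $\theta+1/n$, and $h$ is affine on this segment. By Baire's theorem, ergodic measures of entropy $\theta$ are dense in $\mathcal C$.
\end{proof}

\begin{rem}
We have $\Ms(\tilde X_\BB)=\Sa(\emptyset,W)$, as in \cite{DKKL}. Indeed, $\tilde X_\BB$ is contained in the projection of the compact invariant set $\{(t,x):x\le\phi(t)\}$, and $\phi(t)\in X_\BB$ for almost every $t$. So part (iii) sharpens the theorem of \cite[\S6]{KKK} on $\tilde X_\BB$: the approximating ergodic measures can have any prescribed entropy in $[0,h(\mu)]$.
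\end{rem}

For a Borel set $A\subseteq W$ and $V=(W\setminus A,W)$ we write $\Phi_A$, $\Sa_A$ and $\kappa_A$. Note that $\kappa_\emptyset=\nu_\BB$, and that $A\sqsubseteq A'$ implies $\Sa_A\subseteq\Sa_{A'}$.

\section{Erasable sets and invariant measures}\label{sec:erasable}

A symbol $1$ at position $n$ of $\phi(t)$ may be turned into $0$ by changing $t$ at large primes, so that $t+n$ acquires a divisor in $\BB$. This device appears in \cite{DKKL,Keller}. A large prime can serve only one of several nearby positions, and the next definition records which positions can be served together.

Call $c\in\N$ \emph{negligible} if $m(W\cap c\Zh)=0$. In particular, all multiples of elements of $\BB$ are negligible.

\begin{defn}
A tuple $(t_1,\ldots,t_k)\in\Zh^k$ is \emph{$N$-erasable} if there are negligible integers $c_1,\ldots,c_k$, called \emph{witnesses}, such that
\begin{enumerate}
\item[(E1)] $v_p(c_i)\le v_p(t_i)$ for all $i$ and all $p\le N$,
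\item[(E2)] no prime $p>N$ divides both $c_i$ and $c_j$ with $i\ne j$.
\end{enumerate}
The tuple is \emph{erasable} if it is $N$-erasable for infinitely many $N$. A Borel set $A\subseteq W$ is \emph{erasable} if, for every $k$, almost every tuple in $A^k$ is erasable with respect to $m^k$.
\end{defn}

Null subsets of $W$ and Borel subsets of erasable sets are erasable. We can now state our first main result.

\begin{thm}\label{thm:structure}
For every $\BB\subseteq\N$ we have
\[
\overline{\Mse(X_\BB)}=\bigcup_{A\text{ erasable}}\Sa_A.
\]
If $\mu$ belongs to this set and $0\le\theta\le h(\mu)$, then $\mu$ is a limit of ergodic measures on $X_\BB$ of entropy exactly $\theta$.
\end{thm}

We begin with the symmetries of erasability. Let
\[
\Gamma=\{g\in\Zh: m(W\triangle(W+g))=0\}.
\]
This is a closed subgroup, and hence an ideal, of $\Zh$. Call a set $A$ \emph{$\Gamma$-invariant} if $m(A\triangle(A+g))=0$ for all $g\in\Gamma$.

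\begin{lem}\label{lem:symmetry}
For every erasable set $A$ there is a $\Gamma$-invariant erasable set $\hat A\in\Val$ with $A\sqsubseteq\hat A$.
\end{lem}
\begin{proof}
The maps $t\mapsto ut+g$, with $u$ a unit and $g\in\Gamma$, form a compact group $G$ preserving $m$. For $c\in\N$, write $c\Zh+\Gamma=c'\Zh$ with $c'\mid c$. This set is a finite union of translates of $c\Zh$ by elements of $\Gamma$, so $c'$ is negligible whenever $c$ is. Since $\Gamma\subseteq c'\Zh$, witnesses $c_i$ for $(t_i)$ give witnesses $c_i'$ for $(\gamma_it_i)$, for any $\gamma_i\in G$. Thus the set $R$ of non-erasable $k$-tuples is $G^k$-invariant.

Let $a(t)$ be the Haar measure of $\{\gamma\in G:\gamma t\in A\}$, and put $\hat A=W\cap\{a>0\}$. The function $a$ is $G$-invariant, so $\hat A$ belongs to $\Val$ and is $\Gamma$-invariant. Averaging over $G$ and over $G^k$ gives
\[
m(A\cap\{a=0\})=\int_{\{a=0\}}a\,dm=0,\qquad \int_R\prod_{i}a(t_i)\,dm^k=m^k(R\cap A^k)=0.
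\]
Hence $A\sqsubseteq\hat A$ and $\hat A$ is erasable.
\end{proof}

\begin{lem}\label{lem:shifted}
Let $A\in\Val$ be erasable and let $n_1,\ldots,n_k$ be distinct integers. For almost every $t$ such that all $t+n_i$ lie in $A$, the tuple $(t+n_1,\ldots,t+n_k)$ is erasable.
\end{lem}
\begin{proof}
Let $P_p$ be the law of $(v_p(t+n_i))_{i\le k}$ under $m$, and let $Q_p$ be the law of $(v_p(t_i))_{i\le k}$ under $m^k$. Both are measures on $\N_0^k$. Erasability and membership in $A$ depend only on valuations, so it suffices to show that $\bigotimes_p P_p\ll\bigotimes_p Q_p$.

Let $p>\max|n_i-n_j|$. Then $P_p$ gives mass $1-k/p$ to $0$, and mass $(1-1/p)p^{-a}$ to each vector whose only nonzero entry is $a$. The corresponding masses for $Q_p$ are $(1-1/p)^k$ and $(1-1/p)^kp^{-a}$. So the total variation distance of $P_p$ and $Q_p$ is at most $k^2/p^2$.

Now let $E$ be null for $\bigotimes Q_p$. Each $Q_p$ charges every point of $\N_0^k$. Hence every section of $E$ obtained by fixing the coordinates $p\le N$ is null for $\bigotimes_{p>N}Q_p$. For large $N$, such a section has measure at most $\sum_{p>N}k^2/p^2$ for $\bigotimes_{p>N}P_p$. The same bound then holds for the $\bigotimes P_p$-measure of $E$, and we let $N\to\infty$.
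\end{proof}

\begin{prop}\label{prop:inside}
If $A$ is erasable, then for almost every $t$ we have $\Phi_A(t,y)\in\supp\nu_\BB$ for all $y\in\Omega$. In particular, $\Sa_A\subseteq\Ms(X_\BB)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:symmetry} we may assume that $A\in\Val$. Let $w_N(t)$ be the relative measure of $W$ in $C_N(t)$. Almost every $t$ has the following properties:
\begin{itemize}
\item all $t+n$ have finite valuations;
\item $w_N(t+n)\to1$ whenever $t+n\in W$;
\item every tuple of distinct points $t+n$ lying in $A$ is erasable (Lemma \ref{lem:shifted}).
\end{itemize}
Fix such a $t$, a point $x=\Phi_A(t,y)$, and $\ell\in\N$. Partition $[0,\ell)$ into
\[
I=\{n:x_n=1\},\quad J=\{n:x_n=0,\ t+n\in A\},\quad J'=\{n:t+n\notin W\}.
\]
Choose $N\ge\ell$ such that $(t+j)_{j\in J}$ is $N$-erasable, with witnesses $c_j$. We take $N$ so large that $w_N(t+i)>1-1/\ell$ for $i\in I$, and that each $t+j$ with $j\in J'$ has a divisor in $\BB$ not exceeding $N$. Put
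\[
O=\{s: s+n\in C_N(t+n)\text{ for }0\le n<\ell,\text{ and }c_j\mid s+j\text{ for }j\in J\}.
\]
By (E1), the divisibility conditions add nothing at primes $p\le N$. By (E2), they impose at most one congruence at each prime $p>N$. Thus $O$ is a product set of positive measure. For almost every $s\in O$ we have $s+j\notin W$ for all $j\in J\cup J'$.

Let $i\in I$ and let $s$ be uniformly distributed in $O$. The valuations of $s+i$ at primes $p\le N$ are those of $t+i$. If $p>N$ divides some $c_j$, then $v_p(s+i)=0$, because $0<|i-j|<p$. The remaining valuations are independent and have their usual distributions. As $W$ is stable under lowering valuations, $s+i\in W$ with probability at least $w_N(t+i)>1-1/\ell$. So with positive probability this happens for all $i\in I$ at once, and then $\phi(s)_{[0,\ell)}=x_{[0,\ell)}$. Therefore $\nu_\BB[x_{[0,\ell)}]>0$ for every $\ell$.
\end{proof}

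The next lemma is the key to the opposite inclusion. It rests on the fact that two random positions in a long interval rarely share a large prime factor.

\begin{lem}\label{lem:counting}
Let $\lambda$ be an ergodic measure on $Z_\BB$, let $t_1,\ldots,t_k$ have finite valuations, and let $\delta>0$ and $N>k^2/\delta^2$. If
\begin{equation}\label{eq:open}
\lambda\big(C_N(t_i)\times[0]\big)>\delta\, m(C_N(t_i))\qquad(1\le i\le k),
\end{equation}
then $(t_1,\ldots,t_k)$ is $N$-erasable.
\end{lem}
\begin{proof}
The sets $C_i=C_N(t_i)$ are unions of residue classes modulo an integer $M$ with no prime factor above $N$. Let $(s,x)\in Z_\BB$ be generic for $\lambda$. For large $\ell$, the set
\[
E_i=\{0\le n<\ell: s+n\in C_i,\ x_n=0\}
\]
has at least $\delta\,m(C_i)\ell$ elements. Choose $n_i\in E_i$ uniformly and independently for $1\le i\le k$.

For $p>N$, the conditions $s+n\in C_i$ and $p\mid s+n$ confine $n$ to $m(C_i)M$ residue classes modulo $Mp$. Hence $p\mid s+n_i$ with probability at most $\delta^{-1}(1/p+M/\ell)$. The probability that some prime $p\in(N,\ell)$ divides two of the points $s+n_i$ is therefore at most
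\[
\frac{k^2}{2\delta^2}\sum_{N<p<\ell}\Big(\frac1p+\frac M\ell\Big)^2\le\frac{k^2}{\delta^2}\Big(\frac1N+\frac{M^2}\ell\Big).
\]
As $\ell\to\infty$, this bound tends to a number less than $1$, and the probability that two of the $n_i$ coincide tends to $0$. So we can fix $\ell$ and distinct $n_i\in E_i$ for which no such prime exists.

By the definition of $Z_\BB$, there is $s'\in s+M\ell!\,\Zh$ with $\phi(s')_{[0,\ell)}=x_{[0,\ell)}$. As $x_{n_i}=0$, some $b_i\in\BB$ divides $s'+n_i$. Since $s'+n_i\in C_i$, the numbers $b_i$ satisfy (E1). Suppose that $p>N$ divides $b_i$ and $b_j$ with $i\neq j$. Then $p\mid n_i-n_j$, so $p<\ell$. Hence $p$ divides $s'-s$, and so both $s+n_i$ and $s+n_j$. This was excluded, so (E2) holds.
\end{proof}

\begin{prop}\label{prop:converse}
If $\lambda$ is a weak$^*$ limit of ergodic measures on $Z_\BB$, then there is an erasable set $A$ such that $x=\Phi_A(t,x)$ holds $\lambda$-almost surely.
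\end{prop}
\begin{proof}
Let $f(t)$ be the conditional $\lambda$-probability of $x_0=0$ given the valuations of $t$, and put $A=W\cap\{f>0\}$. Almost surely, $x_0=0$ if $t\notin W$, and $x_0=1$ if $t\in W\setminus A$. By invariance, $x=\Phi_A(t,x)$ almost surely.

By the martingale theorem, $\lambda(C_N(t)\times[0])/m(C_N(t))\to f(t)$ almost everywhere. So for almost every $(t_1,\ldots,t_k)\in A^k$ there is $\delta>0$ such that \eqref{eq:open} holds for all large $N$. For fixed $N$, condition \eqref{eq:open} is weak$^*$ open in $\lambda$, so it also holds for some ergodic measure on $Z_\BB$. By Lemma \ref{lem:counting}, the tuple is $N$-erasable for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $\mu$ be a limit of ergodic measures on $X_\BB$. Lift them to ergodic measures on $Z_\BB$ and pass to a subsequence converging to some $\lambda$. By Proposition \ref{prop:converse}, $\mu=\pi_*\lambda\in\Sa_A$ for an erasable set $A$. The opposite inclusion and the last assertion follow from Propositions \ref{prop:inside} and \ref{prop:sandwich}(iii).
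\end{proof}

\begin{cor}\label{cor:entropy}
For every $\BB\subseteq\N$ we have
\[
\htop(X_\BB)=\log2\cdot\max\{m(A):A\text{ erasable}\}.
\]
The ergodic measures of maximal entropy are the measures $\kappa_A$ with $A$ attaining this maximum, and they form a compact set. The shift $X_\BB$ is uniquely ergodic if and only if it has zero entropy.
\end{cor}
\begin{proof}
For erasable $A$ we have $\kappa_A\in\Mse(X_\BB)$, so $m(A)\log2\le\htop(X_\BB)$. Ergodic measures of maximal entropy exist. Let $\mu$ be a limit of such measures. It has maximal entropy by upper semicontinuity, and it lies in $\Sa_A$ for an erasable set $A$. Proposition \ref{prop:sandwich}(ii) forces $m(A)\log2=\htop(X_\BB)$ and $\mu=\kappa_A$. In particular, $\mu$ is ergodic. This proves all but the last claim.

If the maximum is $0$, then $\nu_\BB$ is the only ergodic measure. Otherwise some $\kappa_A$ has positive entropy, while $\nu_\BB$ has entropy zero.
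\end{proof}

\section{Entropy density of $\BB$-free shifts}\label{sec:criterion}

Our second main result characterises entropy density. It includes a converse to Theorem \ref{thm:KKK} for $\BB$-free shifts.

\begin{thm}\label{thm:criterion}
For $\BB\subseteq\N$ the following conditions are equivalent:
\begin{enumerate}
\item\label{c:dense} ergodic measures are dense in $\Ms(X_\BB)$,
\item\label{c:edense} ergodic measures are entropy-dense in $\Ms(X_\BB)$,
\item\label{c:sofic} $\Hdbar(Y_k,X_\BB)\to0$ for some transitive sofic shifts $Y_k$,
\item\label{c:union} the union of any two erasable sets is erasable.
\end{enumerate}
If they hold, then there is an erasable set $A$ containing all others up to null sets, $\Ms(X_\BB)=\Sa_A$, and $\kappa_A$ is the unique measure of maximal entropy.
\end{thm}

For the proof we need to recover $A$ from $\kappa_A$.

\begin{lem}\label{lem:recover}
Let $A,A'\subseteq W$ be Borel sets, with $A'$ being $\Gamma$-invariant. If $\kappa_A\in\Sa_{A'}$, then $A\sqsubseteq A'$.
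\end{lem}
\begin{proof}
Let $\lambda$ be the law of $(t,\Phi_A(t,y))$ under $m\times\beta$; it is ergodic. Let $\lambda'$ be a $\tau$-invariant measure with $\pi_*\lambda'=\kappa_A$ and $x=\Phi_{A'}(t',x)$ for $\lambda'$-almost every $(t',x)$. Couple $\lambda$ and $\lambda'$ over their common marginal, average along the dynamics, and take a typical ergodic component. We get an ergodic measure on triples $(t,t',x)$ under which $(t,x)$ has law $\lambda$ and $x=\Phi_{A'}(t',x)$ almost surely. The invariant function $t'-t$ equals a constant $g$.

For almost every $t\in W$, the event $x_0=1$ has positive probability given $t$, which forces $t+g\in W$. Hence $g\in\Gamma$. For almost every $t\in A$, the event $x_0=0$ also has positive probability, which forces $t+g\in A'$. So $A\sqsubseteq A'-g\sqsubseteq A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication \eqref{c:sofic}$\implies$\eqref{c:edense} is Theorem \ref{thm:KKK}, and \eqref{c:edense}$\implies$\eqref{c:dense} is trivial.

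\eqref{c:dense}$\implies$\eqref{c:union}. Let $A_1,A_2$ be erasable. By Theorem \ref{thm:structure}, $(\kappa_{A_1}+\kappa_{A_2})/2\in\Sa_{A'}$ for an erasable set $A'$. By Lemma \ref{lem:symmetry} we may take $A'$ to be $\Gamma$-invariant. Proposition \ref{prop:sandwich}(i) and Lemma \ref{lem:recover} give $A_1\cup A_2\sqsubseteq A'$, so $A_1\cup A_2$ is erasable.

\eqref{c:union}$\implies$\eqref{c:sofic}. Let $A$ be an erasable set of maximal measure. By \eqref{c:union}, $A'\sqsubseteq A$ for every erasable $A'$. By Proposition \ref{prop:converse}, the identity $x=\Phi_A(t,x)$ holds almost surely for every ergodic measure on $Z_\BB$, and hence for every invariant one. Together with Propositions \ref{prop:inside} and \ref{prop:sandwich}(ii), this proves the last sentence of the theorem.

Fix $\eps>0$ and take $V'$ and $\Delta$ as in \eqref{eq:approx} for $V=(W\setminus A,W)$. We claim that $\Hdbar(Y_{V'},X_\BB)\le\eps$. Given $x\in X_\BB$, choose $t$ with $(t,x)\in Z_\BB$. The clopen set $\{(s,y):\Phi_{V'}(s,y)_0\ne y_0\}$ has measure less than $\eps$ for every invariant measure on $Z_\BB$. This applies to all limits of empirical measures of $(t,x)$, so $\dbar(x,\Phi_{V'}(t,x))\le\eps$.

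Conversely, let $y\in Y_{V'}$. The equality $y=\Phi_{V'}(t,y)$ holds for all $t$ in some residue class. For almost every such $t$, the point $x=\Phi_A(t,y)$ lies in $X_\BB$ by Proposition \ref{prop:inside}, and $\dbar(x,y)\le m(\Delta)<\eps$ by the ergodic theorem.
\end{proof}

We now give two cases in which the conditions hold. Write $\partial W=W\setminus\inn W$.

\begin{prop}\label{prop:sufficient}
Every erasable set $A$ satisfies $A\sqsubseteq\partial W$. The set $\partial W$ itself is erasable if
\[
\textup{(a)}\quad\sup_{b\in\BB}\sum_{p\mid b}\frac1p<\infty,\qquad\text{or}\qquad\textup{(b)}\quad m\big(\overline{\inn W}\setminus\inn W\big)=0.
\]
In both cases $X_\BB$ has entropy density and a unique measure of maximal entropy, and $\htop(X_\BB)=m(\partial W)\log2$.
\end{prop}
\begin{proof}
Suppose that $t+q\Zh\subseteq W$ and $N\ge q$. If $c$ satisfies (E1) for $t$, then $c\Zh$ meets $t+q\Zh$, so $c$ is not negligible. Thus no point of $\inn W$ forms an erasable $1$-tuple, which proves the first claim.

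Assume (a) or (b), and fix $k$. We claim that for almost every $t\in\partial W$ and all large $N$, none of the nonempty open sets
\[
O(t,r)=\{s\in C_N(t):\text{no prime }p>N\text{ divides both }s\text{ and }r\},
\]
where $r$ is a product of fewer than $k$ elements of $\BB$, is contained in $W$. Note that $\inn W$ is invariant under units.

In case (a), there is $\delta>0$ with $\prod_{p\mid b}(1-1/p)\ge\delta$ for all $b\in\BB$. So $O(t,r)$ has relative measure at least $\delta^k$ in $C_N(t)$, while that of $\inn W$ tends to $0$. In case (b), almost every $t\in\partial W$ has a neighbourhood $t+q\Zh$ disjoint from $\inn W$. For $N\ge q$, each point of $C_N(t)$ has a unit multiple in this neighbourhood, so $C_N(t)$ misses $\inn W$. The claim follows.

For a typical tuple $(t_1,\ldots,t_k)\in(\partial W)^k$ and large $N$, we can now choose $b_1,\ldots,b_k\in\BB$ in turn, with $b_i$ dividing a point of $O(t_i,b_1\cdots b_{i-1})$. These numbers satisfy (E1) and (E2), so $\partial W$ is erasable. Theorem \ref{thm:criterion} and Corollary \ref{cor:entropy} finish the proof.
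\end{proof}

By \cite[Proposition 1]{Keller}, condition (b) is equivalent to regularity of $\eta^*$. (That result concerns a quotient of $\Zh$, but the quotient map is open and preserves measure.) So case (b) recovers the results of \cite{DKS} for regular $\eta^*$ mentioned in the introduction. Case (a) goes beyond them.

\begin{exmp}
Choose disjoint finite sets of primes $P_k$, $k\ge1$, with $\min P_k>2^{k+2}$ and $\prod_{p\in P_k}(1-1/p)<2^{-k-2}$. Choose also distinct primes $r_k>2^{k+2}$ outside all these sets. Then
\[
\BB=\{p_1\cdots p_kr_k: k\ge1,\ p_i\in P_i\}
\]
satisfies (a). A $\BB$-free integer has no prime factor in some $P_k$, and only finitely many elements of $\BB$ share this property. Hence that integer lies in $\inn W$, and $\eta_\BB$ is Toeplitz. Every $t$ which has a prime factor in each $P_k$ and is divisible by no $r_k$ lies in $\partial W$, so $m(\partial W)\ge1/2$. Thus $X_\BB$ is a minimal shift of positive entropy with entropy density. In particular, $\eta_\BB$ is irregular.
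\end{exmp}

\section{$\BB$-free shifts without entropy density}\label{sec:examples}

We now show that compactness, established in Corollary \ref{cor:entropy}, is the only topological restriction on the set of ergodic measures of maximal entropy.

\begin{thm}\label{thm:realisation}
For every nonempty compact metrizable space $K$ there is $\BB\subseteq\N$ such that $\eta_\BB$ is Toeplitz, $\htop(X_\BB)>0$, and the set of ergodic measures of maximal entropy of $X_\BB$ is homeomorphic to $K$. If $K$ has more than one point, then ergodic measures are not dense in $\Ms(X_\BB)$.
\end{thm}

We build on the irregular Toeplitz examples of \cite[Example 4.2]{KKL} and \cite[\S2]{Keller2}, where each element of $\BB$ contains a whole block of primes and one prime from each earlier block. We arrange each block as a multidimensional grid and use its slices. Parallel slices are coprime, while slices in different directions intersect. Different directions will be responsible for different erasable sets.

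Fix three disjoint sets of odd primes $\{q_1,q_2,\ldots\}$, $\{r_1,r_2,\ldots\}$ and $\mathcal P$, each with a divergent sum of reciprocals. For $n\ge1$ put
\[
T_n=\{t: v_2(t)=n,\ q_n\mid t,\ q_j\nmid t\text{ for }j<n\},
\]
and let $\BB_0=\{2^{n+1}q_n:n\ge1\}$. The sets $T_n$ are disjoint, clopen and nonempty, and $T_n$ consists exactly of the multiples of $2^nq_n$ with no divisor in $\BB_0$. Set
\[
\alpha_{2n-1}=\alpha_{2n}=\tfrac12\min\{m(T_{2n-1}),m(T_{2n})\}.
\]
Embed $K$ in $[0,1]^\N$ so that $z_{2n}=1-z_{2n-1}$ for all $z\in K$ and all $n$. Then $\sum_n\alpha_nz_n$ takes the same value $\alpha>0$ for all $z\in K$. Define
\[
F(t)=\sum_{j:\ r_j\mid t}2^{-j},\qquad F_k(t)=\sum_{j\le k:\ r_j\mid t}2^{-j}.
\]
The distribution of $F$ has no atoms, because $\prod_j(1-1/r_j)=0$.

We construct finite sets $\BB_k\subseteq\N$ and decreasing clopen sets $D_k$ by induction on $k\geq 1$, starting from $D_1=\Zh$. Let $\eps_k=2^{-k-2}$. Given $D_k$, put
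\begin{gather*}
\psi_k(t)=\alpha_n^{-1}\,m\{s\in D_k\cap T_n:F_k(s)>F_k(t)\}\qquad(t\in T_n),\\
U_k(z)=\bigcup_{n\le k}\{t\in T_n:\psi_k(t)<z_n\}\qquad(z\in K).
\end{gather*}
As $F_k$ takes finitely many values, the family $\mathcal U_k=\{U_k(z):z\in K\}$ is finite. For $U\in\mathcal U_k$, let $Q_U$ be the set of integers in $U$ of the form $2^nq_ne$ with $n\le k$ and $e\mid r_1\cdots r_k$. Every $t\in U$ has a divisor in $Q_U$: take $e=\gcd(t,r_1\cdots r_k)$.

Let $N_k\ge k$ be the largest of $q_1,\ldots,q_k$, $r_1,\ldots,r_k$ and the primes of $\mathcal P$ used at earlier levels. To each function $\omega\colon\mathcal U_k\to\{1,\ldots,k\}$ assign a nonempty finite set $P_{k,\omega}\subseteq\mathcal P$, called a \emph{cell of level $k$}. We take the cells to be disjoint, to consist of primes larger than both $N_k$ and $k|\mathcal U_k|/\eps_k$, and to satisfy
\[
\sum_\omega\prod_{p\in P_{k,\omega}}(1-1/p)\le\eps_k.
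\]
Let $G_k$ be the set of those $t$ which have a prime factor in every cell of level $k$. For $U\in\mathcal U_k$ and $1\le j\le k$, the \emph{slice} $S_{k,U,j}$ is the product of all primes in all cells $P_{k,\omega}$ with $\omega(U)=j$. Then
\begin{equation}\label{eq:small}
m(G_k)\ge1-\eps_k,\qquad\sum_{U,j}1/S_{k,U,j}\le\eps_k.
\end{equation}
Let $\Pi_k$ be the set of products of one prime from each cell of each level less than $k$, with $\Pi_1=\{1\}$. We complete the step by setting
\begin{gather*}
\BB_k=\{c\,d\,S_{k,U,j}: U\in\mathcal U_k,\ c\in Q_U,\ d\in\Pi_k,\ 1\le j\le k\},\\
D_{k+1}=(D_k\cap G_k)\setminus\bigcup_{b\in\BB_k}b\Zh.
\end{gather*}

Finally, let $\BB=\bigcup_{k\ge0}\BB_k$ and $D=\bigcap_kD_k$. Then
\[
D\cap T_n=W\cap T_n\cap\bigcap_kG_k.
\]
The set $T_n$ does not depend on the primes in $\mathcal P$, so \eqref{eq:small} gives $m(D\cap T_n)\ge m(T_n)/2\ge\alpha_n$. Define
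\begin{gather*}
\psi(t)=\alpha_n^{-1}\,m\{s\in D\cap T_n:F(s)>F(t)\}\qquad(t\in T_n),\\
A_z=\bigcup_n\{t\in D\cap T_n:\psi(t)\le z_n\}\qquad(z\in K).
\end{gather*}
Since $F$ has no atoms, dominated convergence gives $\psi_k\to\psi$ pointwise. For the same reason, for $0\le a\le1$ the sets $\{\psi<a\}$ and $\{\psi\le a\}$ both meet $D\cap T_n$ in measure $\alpha_na$. Consequently,
\begin{equation}\label{eq:measures}
m(A_z)=\alpha,\qquad m(A_z\triangle A_{z'})=\sum_n\alpha_n|z_n-z'_n|.
\end{equation}

\begin{lem}\label{lem:toeplitz}
The sequence $\eta_\BB$ is Toeplitz, and every negligible integer has a divisor in $\BB$.
\end{lem}
\begin{proof}
Let $c$ be a $\BB$-free integer. It has finitely many prime factors, so $c\notin G_k$ for some $k$. Consider those $t\notin G_k$ with $v_2(t)=v_2(c)$ which have no divisor in the finite set
\[
\BB_1\cup\dots\cup\BB_k\cup\{2^{n+1}q_n:n<v_2(c)\}.
\]
They form a neighbourhood of $c$. This neighbourhood lies in $W$, because multiples of elements of $\BB_i$ with $i>k$ belong to $G_k$. So $c\in\inn W$, which proves both claims.
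\end{proof}

\begin{lem}\label{lem:Az}
Each set $A_z$ is erasable.
\end{lem}
\begin{proof}
Almost every $(t_1,\ldots,t_l)\in A_z^l$ satisfies $t_i\in D\cap T_{n_i}$ and $\psi(t_i)<z_{n_i}$ for some $n_1,\ldots,n_l$. For every large $k\ge l$, all $t_i$ then lie in $U=U_k(z)$. Choose divisors $c_i\in Q_U$ and $d_i\in\Pi_k$ of $t_i$. The product $c_id_i$ divides $t_i$ and has no prime factor above $N_k$. The slices $S_{k,U,1},\ldots,S_{k,U,l}$ are pairwise coprime and have only prime factors above $N_k$. Hence the numbers $c_id_iS_{k,U,i}\in\BB$ witness that the tuple is $N_k$-erasable.
\end{proof}

\begin{lem}\label{lem:onlyAz}
For every erasable set $A$ there is $z\in K$ with $A\sqsubseteq A_z$.
\end{lem}
\begin{proof}
First consider an erasable tuple $(t_1,\ldots,t_l)\in W^l$ with finite valuations, such that only finitely many primes divide two of its entries. We show that all $t_i$ lie in one set $A_z$.

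Let $N\to\infty$ through values for which the tuple is $N$-erasable. By Lemma \ref{lem:toeplitz}, we may take witnesses $b_i\in\BB$, depending on $N$. A fixed $b\in\BB$ does not divide $t_i$, so it violates (E1) for large $N$. Also, only finitely many $b\in\BB_0$ satisfy $v_2(b)\le v_2(t_i)$. Hence for large $N$ we can write
\[
b_i=c_id_iS_{k_i,U_i,j_i}\in\BB_{k_i},\qquad\text{with }k_i\to\infty.
\]

Suppose that $k_i<k_{i'}$. Then $b_i$ contains a whole cell of level $k_i$, and $d_{i'}$ contains a prime from that cell. Suppose instead that $k_i=k_{i'}$ and $U_i\ne U_{i'}$. Then both slices contain any cell with $\omega(U_i)=j_i$ and $\omega(U_{i'})=j_{i'}$. In either case, some prime $p>k_i$ divides $b_i$ and $b_{i'}$. By (E2) we have $p\le N$, and by (E1) this prime divides $t_i$ and $t_{i'}$. This is impossible for large $N$. So all $k_i$ have a common value $k=k(N)$, and all $U_i$ equal $U_k(z^{(N)})$ for some $z^{(N)}\in K$.

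Write $c_i=2^{n_i}q_{n_i}e_i$. As $n_i\le v_2(t_i)$, we may pass to a subsequence along which each $n_i$ is constant and $z^{(N)}\to z\in K$. For large $N$, condition (E1) gives $2^{n_i}q_{n_i}\mid t_i$, so $t_i\in T_{n_i}$. Applied to $d_i$, it gives $t_i\in G_j$ for each fixed $j$, so $t_i\in D$. Applied to $e_i$, it gives
\[
F_k(c_i)\le F(t_i)+\sum_{j:\ r_j>N}2^{-j}.
\]
Thus every $s\in D\cap T_{n_i}$ with $F(s)>F(t_i)$ eventually satisfies $F_k(s)>F_k(c_i)$. By Fatou's lemma, and since $c_i\in U_k(z^{(N)})$,
\[
\psi(t_i)\le\liminf_{N}\psi_k(c_i)\le z_{n_i}.
\]
So $t_1,\ldots,t_l\in A_z$, as claimed.

Now let $A$ be erasable with $m(A)>0$, and sample $t_1,t_2,\ldots$ independently and uniformly from $A$. Almost surely, every initial segment satisfies the assumptions above; here we use the Borel--Cantelli lemma and $\sum_p p^{-2}<\infty$. In particular, $A\sqsubseteq\bigcup_n(D\cap T_n)$. The sets $\{z\in K:t_1,\ldots,t_l\in A_z\}$ are nonempty, closed and decreasing in $l$, so one set $A_z$ contains all $t_i$. Almost surely, for each $n$ with $m(A\cap T_n)>0$, the essential supremum of $\psi$ on $A\cap T_n$ is at most $\sup\{\psi(t_i):t_i\in T_n\}\le z_n$. Hence $A\sqsubseteq A_z$.
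\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realisation}]
The sequence $\eta_\BB$ is Toeplitz by Lemma \ref{lem:toeplitz}. By Lemmas \ref{lem:Az} and \ref{lem:onlyAz} and by \eqref{eq:measures}, the erasable sets of maximal measure are, up to null sets, exactly the sets $A_z$. By Corollary \ref{cor:entropy}, $\htop(X_\BB)=\alpha\log2>0$, and $z\mapsto\kappa_{A_z}$ maps $K$ onto the set of ergodic measures of maximal entropy.

This map is continuous by \eqref{eq:measures}, since $\dbarm(\kappa_{A_z},\kappa_{A_{z'}})\le m(A_z\triangle A_{z'})$. Each $A_z$ is $\Gamma$-invariant, by Lemma \ref{lem:symmetry} and maximality. So Lemma \ref{lem:recover} and \eqref{eq:measures} show that the map is injective. As $K$ is compact, it is a homeomorphism. If $K$ has more than one point, then the measure of maximal entropy is not unique, and by Theorem \ref{thm:criterion} ergodic measures are not dense.
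\end{proof}

The measures of maximal entropy form a closed face of $\Ms(X_\BB)$, whose extreme points are its ergodic members. A simplex with a compact set of extreme points is called a \emph{Bauer simplex}, and it is affinely homeomorphic to the simplex of probability measures on that set. Corollary \ref{cor:entropy} and Theorem \ref{thm:realisation} therefore give the following classification.

\begin{cor}
A nonempty metrizable Choquet simplex is affinely homeomorphic to the simplex of measures of maximal entropy of some $\BB$-free shift if and only if it is a Bauer simplex. In that case the shift can be chosen to be minimal.
\end{cor}

\end{document}
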